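# Sharp Moser-Trudinger inequalities for canonical solutions: $\bar\partial$ on strongly pseudoconvex domains and the Laplacian on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp constant in the borderline exponential estimate for Kohn's canonical solution of $\bar\partial u=f$, with $f\in L^{2n+2}$, on every smooth strongly pseudoconvex domain of $\mathbb C^n$. We prove the inequality at that constant, together with its trace versions. The constant is a function of the Levi eigenvalues. In $\mathbb C^2$ it equals $3(\pi\lambda)^{2/5}$, where $\lambda$ is the least Levi curvature of the boundary. We also show that the sharp inequality of Fontana and Morpurgo for the canonical solution of the Poisson equation on the ball holds on every bounded convex domain, with the same sharp constant and with no smoothness assumption. Both results rest on an Adams-type theorem that needs only integral bounds for the kernel on annuli. For $\bar\partial$, the main difficulty is to carry an optimal kernel of unknown regularity from the Siegel domain to the given domain. We do this with a holomorphic partition of unity.

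## 1. Prologue

When a Sobolev-type estimate reaches the exponent at which boundedness just fails, what survives is exponential integrability. Let $P$ be a differential operator on a domain $\Omega$, with borderline exponent $p$, and let $\beta=p/(p-1)$. Given a finite measure $\nu$ and a space $H$ on which $P$ is injective, a sharp Moser-Trudinger inequality identifies the largest $\alpha$ for which
$$\sup_{u\in H}\int\exp\bigg[\alpha\bigg(\frac{|u|}{\|Pu\|_p}\bigg)^{\beta}\bigg]d\nu<\infty.\tag{0}$$

For compactly supported functions and on closed manifolds the theory is well developed. It begins with Moser [Mo] and Adams [Ad]. It was carried to Riemannian manifolds by Fontana [Fo], to the Heisenberg group by Cohn and Lu [CL], and to general operators on the CR sphere in [BFM]. Fontana and Morpurgo [FM1] gave the method an abstract form: one writes $u$ as an integral of $Pu$ and reads $\alpha$ from the distribution function of the kernel.

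If no boundary condition is imposed, the natural space $H$ is the orthogonal complement of $\ker P$, whose elements are the *canonical solutions* of $Pu=f$. The case $P=\nabla$ is due to Chang-Yang [CY], Cianchi [Ci] and Leckband [Le]. There the sharp constant decreases when the boundary has a convex corner. In [FM2], Fontana and Morpurgo treated an operator with an infinite-dimensional kernel, the Laplacian on the unit ball, starting from an explicit formula for the solution. They expected their theorem to extend to other smooth domains. They also noted that their formula has a complex counterpart, found by Harvey and Polking [HP] for $\bar\partial$ on the ball.

The notion of canonical solution comes from the $\bar\partial$ problem [Ko]. On a strongly pseudoconvex domain in $\mathbb C^n$ this problem is only subelliptic, and Krantz [Kr] showed that its borderline exponent is $2n+2$ rather than $2n$. As far as we know, the constant in (0) has not been determined for any domain with $n\ge2$.

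Our main purpose is to determine it for all smooth strongly pseudoconvex domains. For example, let $\Pi$ be the Bergman projection of the unit ball of $\mathbb C^2$. We will show that
$$\int_{|\zeta|<1}\exp\bigg[3\pi^{2/5}\bigg(\frac{|u-\Pi u|}{\|\bar\partial u\|_6}\bigg)^{6/5}\bigg]d\zeta\le C,\tag{1}$$
and that $3\pi^{2/5}$ is best possible.

The problem differs from the earlier ones in three ways. The constant depends on the curvature of the boundary. The extremizing functions $u$ are uniformly bounded, and the logarithmic growth is produced by $\Pi$. Finally, the data are $\bar\partial$-closed, so many kernels represent the same solution, and finding the best one is an extremal problem for holomorphic functions. The idea of fitting the representation to the norm appears, for compactly supported functions, in [CL] and in the work of Shafrir and Spector [SS].

Our second purpose is to return to the Laplacian. We prove that the theorem of [FM2] holds on every bounded convex domain. In contrast with the gradient, convex corners cost nothing.

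## 2. Statements of main results

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the holomorphic functions, and put
$$p=2n+2,\qquad \beta=\frac p{p-1},\qquad |\bar\partial u|^2=\sum_j|\partial u/\partial\bar\zeta_j|^2 .$$

Fix $\xi\in\partial\Omega$. Take unitary coordinates $(z,\zeta_n)\in\mathbb C^{n-1}\times\mathbb C$ centered at $\xi$, with the inner normal along the positive $\operatorname{Re}\zeta_n$ axis. Set $w=\zeta_n-q(z)$. For a suitable holomorphic quadratic form $q$, and after a rotation in $z$, the domain is given near $\xi$ by
$$\operatorname{Re}w>\varphi(z,\operatorname{Im}w),\qquad \varphi(z,y)=Q(z)+O(|z|^3+|z||y|+y^2),\qquad Q(z)=\tfrac12\sum_j\lambda_j|z_j|^2 .\tag{2}$$
The coordinates $(z,w)$ preserve volume. The numbers $\lambda_j=\lambda_j(\xi)>0$ are the Levi eigenvalues, and they equal $1$ on the unit sphere.

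The model domain is $U=\{\operatorname{Re}w>Q(z)\}$, with dilations $\delta_t(z,w)=(tz,t^2w)$ of Jacobian $t^p$. Its Bergman kernel with pole $(0,\eta)$ is
$$b_\eta(z,w)=c_\lambda(w+\eta)^{-n-1},\qquad c_\lambda=\pi^{-n}n!\,\lambda_1\cdots\lambda_{n-1}.\tag{3}$$
Let $N=|w|^{1/2}$ and $S=U\cap\{1<N<e\}$. Let $\mathcal H$ be the space of $g\in C^1(\overline U\setminus\{0\})$ that are dilation invariant and holomorphic in $w$. Define
$$M(\lambda)=\sup\bigg\{\bigg|\int_S g\,\overline{b_0}\bigg|:\ g\in\mathcal H,\ \int_S|\bar\partial_zg|^p\le1\bigg\}.\tag{4}$$
By Theorem 6 below, $M$ is finite, positive and continuous. Here is the main theorem.

**Theorem 1.** *There is $C$ such that, for every non-holomorphic $u\in L^2(\Omega)$ with $\bar\partial u\in L^p$,*
$$\int_\Omega\exp\bigg[\alpha_\Omega\bigg(\frac{|u-\Pi u|}{\|\bar\partial u\|_p}\bigg)^\beta\bigg]d\zeta\le C,\tag{5}$$
*where*
$$\alpha_\Omega=\frac{2n+2}{\max_{\xi\in\partial\Omega}M(\lambda(\xi))^\beta}.\tag{6}$$
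*The inequality fails for every larger constant. If $n=2$, then $\alpha_\Omega=3\big(\pi\min_{\partial\Omega}\lambda_1\big)^{2/5}$.*

We prove a version for general measures. Let $\rho$ be a smooth defining function, positive in $\Omega$ and equal to the signed distance near $\partial\Omega$. Let $B(x,r)$ denote the balls in $\overline\Omega$ of the usual quasi-distance
$$\varrho(x,\zeta)=|\zeta-x|+|\partial\rho(x)\cdot(\zeta-x)|^{1/2}+|\partial\rho(\zeta)\cdot(\zeta-x)|^{1/2}.\tag{7}$$

**Theorem 2.** *Let $\nu$ be a finite Borel measure on $\overline\Omega$ such that, for some $\sigma>0$,*
$$\nu(B(x,r))\le C_0r^\sigma\qquad\text{for all } r>0\text{ and all } x\text{ near }\partial\Omega.\tag{8}$$
*Then there is $C$ such that, for all non-holomorphic $u\in C^1(\overline\Omega)$,*
$$\int_{\overline\Omega}\exp\bigg[\frac{\sigma\alpha_\Omega}{2n+2}\bigg(\frac{|u-\Pi u|}{\|\bar\partial u\|_p}\bigg)^\beta\bigg]d\nu\le C.\tag{9}$$
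*The constant is sharp if $\nu(B(\xi,r))\ge cr^\sigma$ for small $r$, at some point $\xi$ where the maximum in (6) is attained.*

Surface measure satisfies these conditions with $\sigma=2n$.

**Corollary 3.** *For surface measure on $\partial\Omega$, inequality (9) holds with the sharp constant $n\alpha_\Omega/(n+1)$. On the unit sphere of $\mathbb C^2$ this is $2\pi^{2/5}$.*

We turn to the Laplacian in $\mathbb R^n$, $n\ge3$. Whenever we discuss it, $p=n/2$ and $\beta=n/(n-2)$. Let $R$ be the orthogonal projection of $L^2(\Omega)$ onto the harmonic functions. With $\omega_{n-1}=|S^{n-1}|$, put
$$\Gamma(z)=-\frac{|z|^{2-n}}{(n-2)\omega_{n-1}},\quad \Phi(z)=\frac{2z_n^2}{\omega_{n-1}|z|^n},\quad \kappa_0=\int_{S^{n-1}}|\Gamma|^\beta,\quad\kappa_1=\int_{S^{n-1}\cap\{z_n>0\}}\Phi^\beta.\tag{10}$$
The number $\alpha_n=n/\max(\kappa_0,\kappa_1)$ is the constant of [FM2, Theorem 1]. It is shown there that $\kappa_1>\kappa_0$ exactly when $n\ge5$.

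**Theorem 4.** *Let $\Omega\subset\mathbb R^n$, $n\geq3$, be bounded, open and convex. There is $C$ such that, for all non-harmonic $u\in W^{2,n/2}(\Omega)$,*
$$\int_\Omega\exp\bigg[\alpha_n\bigg(\frac{|u-Ru|}{\|\Delta u\|_{n/2}}\bigg)^{\frac n{n-2}}\bigg]dx\le C.\tag{11}$$
*On every such domain, $\alpha_n$ is sharp.*

The optimal kernel for (4) comes from the Hahn-Banach theorem, and we have no pointwise or distribution function bounds for it. We therefore need a substitute for the abstract theorem of [FM1].

Let $X$ be a compact subset of a Euclidean space, with a continuous symmetric quasi-distance $\varrho$. Assume that, for some $A\geq1$, we have $\varrho(x,y)\le A(\varrho(x,z)+\varrho(z,y))$, that each ball is covered by $A$ balls of half its radius, and that $\nu(B(x,r))\le Ar^\sigma$.

**Theorem 5.** *Let $1<p<\infty$, $\beta=p/(p-1)$, $f\ge0$ and $\int_Xf^p\le1$. Let $v$ be a Borel function. Suppose that for each $x\in X$ there is $k_x\ge0$ with*
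$$|v(x)|\le\int_Xk_xf,\qquad\int_{r_1\le\varrho(x,y)<r_2}k_x(y)^\beta dy\le\kappa\log\frac{r_2}{r_1}+A\quad(0<r_1<r_2).\tag{12}$$
*Then $\int_X\exp(\sigma|v|^\beta/\kappa)\,d\nu\le C$, where $C$ depends only on $p,\sigma,\kappa,A$ and the diameter of $X$.*

The next step is to evaluate the model constant.

**Theorem 6.** *Let $\mathbb H=\{\operatorname{Re}\tau>1\}\subset\mathbb C$. Let $E_n$ be the norm of the functional $h\mapsto(h/\tau)^{(n-2)}(2)$ on the Bergman space $A^{2n+2}(\mathbb H)$. Then*
$$M_n:=M(1,\dots,1)=\frac{2^n}{(n-2)!}\bigg(\frac{2(n-2)!}{\pi^{n-1}}\bigg)^{1/p}E_n,\qquad M_2^6=\frac{32}{\pi^2}.\tag{13}$$
*The function $M$ is continuous, and*
$$\frac{\lambda_1\cdots\lambda_{n-1}}{(\max_j\lambda_j)^{n+1}}\le\bigg(\frac{M(\lambda)}{M_n}\bigg)^p\le\frac{\lambda_1\cdots\lambda_{n-1}}{(\min_j\lambda_j)^{n+1}}.\tag{14}$$

Most of the work goes into the two kernel estimates.

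**Theorem 7.** *In the setting of Theorem 1, let $u\in C^\infty(\overline\Omega)$, $v=u-\Pi u$ and $f=|\bar\partial u|$. Let $x\in\overline\Omega$ be within distance $d_0$ of the boundary, with nearest boundary point $\xi$. Then some $k_x$ satisfies (12) with $\kappa=M(\lambda(\xi))^\beta$. The constants $d_0$ and $A$ depend only on $\Omega$.*

**Theorem 8.** *In the setting of Theorem 4 there are kernels $K_x$ such that $(u-Ru)(x)=\int_\Omega K_x\Delta u$ whenever $\Delta u$ is bounded, and*
$$\int_{r_1\le|z-x|<r_2}|K_x|^\beta\le\max(\kappa_0,\kappa_1)\log\frac{r_2}{r_1}+C\qquad(x\in\Omega).$$
*Moreover, for $i=0,1$ and all small $r$ there is a ball $B(x,r)\subset\Omega$ with $\int_{|z-x|>r}|K_x|^\beta\ge\kappa_i\log(1/r)-C$.*

We have no closed form for $M$ when $n\ge3$. We do not treat weakly pseudoconvex domains, or the Laplacian on nonconvex domains.

**Convention.** *The letters $C$ and $c$ stand for positive constants that may vary from line to line. They never depend on the functions being estimated or on the points $x,\xi$.*

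## 3. Exponential integrability: proof of Theorem 5

The argument is a spatial version of the Adams-Garsia lemma in [Ad]. We stop at the scale where little of $f$ remains, and then count the balls on which Hölder's inequality is nearly an equality.

After rescaling we may assume $\kappa=1$ and $\varrho<1$. Let $d\mu=f^pdy$ and let $j_0$ be a large integer. Let $T(x)$ be the least integer $j\ge j_0$ with
$$\mu(B(x,2Ae^{-j}))\le1/j.$$
It is finite $\nu$-a.e., because $\int\mu(B(x,r))\,d\nu(x)\le Ar^\sigma$. Let $k_x^*$ be the restriction of $k_x$ to $\{\varrho(x,\cdot)\ge e^{-T(x)}\}$, and put
$$V(x)=\int k_x^*f,\qquad D(x)=T(x)+A-V(x)^\beta\ge0 .$$
For integers $j\ge j_0$ and $L\ge1$ let $E_{j,L}=\{T=j,\ L-1\le D<L\}$, and let $Z_{j,L}$ be a maximal $e^{-j}$-separated subset of it. Integrals over $E_{j,L}$ are upper integrals, so $k_x$ need not be measurable in $x$.

### *Step 1: the integral over one ball*

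Fix $x\in Z_{j,L}$ and let $B=B(x,e^{-j})$. For $y\in B$ let $J(y)$ be the least $J\ge1$ such that
$$\mu(B(y,e^{-j-i}))\le e^{-\sigma i/2}/j\qquad\text{for all } i\ge J.$$
These balls lie in $B(x,2Ae^{-j})$, so Fubini's theorem gives $\int_B\mu(B(y,e^{-j-i}))\,d\nu(y)\le Ae^{-\sigma(j+i)}/j$. Hence
$$\nu\{y\in B:J(y)\ge J\}\le Ce^{-\sigma j-\sigma J/2}.$$

Let $y\in B\cap E_{j,L}$ and $J=J(y)$. Apply Hölder's inequality to the first $J$ annuli inside $B(y,e^{-j})$ together, and to the others one at a time. This gives $\int(k_y-k_y^*)f\le Cj^{-1/p}J^{1/\beta}$. Since $V(y)^{\beta-1}\le Cj^{1/p}$, we get
$$|v(y)|^\beta\le V(y)^\beta+CJ^{1/\beta}+Cj^{1-\beta}J\le j-L+J/4+C,$$
provided $j_0$ is large. Therefore
$$\int_{B\cap E_{j,L}}e^{\sigma|v|^\beta}d\nu\le Ce^{-\sigma L}.\tag{15}$$
It is now enough to prove that $\sum_j\#Z_{j,L}\le CL^2$.

### *Step 2: counting the balls*

If $j>j_0$, the balls $B(x,2Ae^{1-j})$ with $x\in Z_{j,L}$ have $\mu$-measure greater than $1/j$ and bounded overlap. Thus $\#Z_{j,L}\le Cj$, and this also holds for $j=j_0$. For any fixed $C_1>j_0$, the indices $j<C_1L$ therefore contribute at most $CL^2$.

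Let $x$ be a point, $F$ a measurable set, $t=T(x)+A$ and $m=t\mu(F)$. Suppose that $\int_{X\setminus F}(k_x^*)^\beta\le t-l$ and $\int_F(k_x^*)^\beta\le l'$. Then
$$V(x)^\beta\le t^{1/p}V(x)\le(t-m)^{1/p}(t-l)^{1/\beta}+m^{1/p}(l')^{1/\beta},$$
and Young's inequality gives
$$\frac mp+\frac l\beta\le D(x)+m^{1/p}(l')^{1/\beta}.\tag{16}$$
Taking $l=0$, we find
$$T(x)\mu(F)\le C\Big(D(x)+\int_F(k_x^*)^\beta\Big).\tag{17}$$

Let $j\ge C_1L$ be the least index with $E_{j,L}\ne\emptyset$, and fix $x\in E_{j,L}$. Take any $y\in E_{i,L}$ with $i\ge j$. Write $\max(\varrho(x,y),e^{-j})=e^{-a}$ and $F=B(y,e^{-a}/2A)$. Wherever $k_x^*\neq0$ on $F$, the distance from $x$ lies between $e^{-a}/2A$ and $2Ae^{-a}$. So (17) gives $\mu(F)\le CL/j$.

If $l=i-a-\log2A$ is positive, we may apply (16) at $y$, with $l'=l+A$. In either case
$$i-a\le C_2Li/j,$$
with $C_2$ independent of $C_1$. Take $C_1\ge2C_2$. Then $i\le2a\le2j$, and so $i-a\le2C_2L$.

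Thus only $CL$ indices $i$ occur, and all the balls $B(y,2Ae^{1-i})$ lie in $B(x,e^{-j+CL})$. By (17), this last ball has $\mu$-measure at most $CL/j$. Hence $\#Z_{i,L}\le CL$ for each such $i$. ///

## 4. Model computation: proof of Theorem 6

The substitution $z_j\mapsto\sqrt{\lambda_j}\,z_j$ reduces $U$ to the case $\lambda=(1,\dots,1)$. It preserves the first integral in (4) and turns the second into
$$(\lambda_1\cdots\lambda_{n-1})^{-1}\int_S\Big(\sum_j\lambda_j|\partial_{\bar z_j}g|^2\Big)^{n+1}.$$
So (14) and continuity follow once (13) is proved.

Let all $\lambda_j=1$. Averaging over unitary maps of $z$ preserves the first integral in (4) and does not increase the second. We may therefore take $g=G(\tau)$, where $\tau=w/Q(z)$ and $G$ is bounded and holomorphic in $\mathbb H$. With $h=\tau G'$ we have $|\bar\partial_zg|^2=|h|^2/(2Q)$.

Both integrands in (4) are homogeneous of degree $-p$, so $S$ may be replaced by $U\cap\{1<Q<e^2\}$. In the variables $(Q,\tau)$ the volume element is $\frac{(2\pi)^{n-1}}{(n-2)!}Q^n\,dQ\,dA(\tau)$.

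The Bergman kernel of $\mathbb H$ is $\pi^{-1}(\tau_0+\bar\tau-2)^{-2}$. Differentiate the reproducing formula for $G/(1+\epsilon\tau)^2$ a total of $n-1$ times at $\tau_0=2$, and let $\epsilon\to0$. This gives $\int_{\mathbb H}G\bar\tau^{-n-1}dA=(-1)^{n-1}\pi G^{(n-1)}(2)/n!$. Hence
$$\int_Sg\,\overline{b_0}=\frac{(-1)^{n-1}2^n}{(n-2)!}\,(h/\tau)^{(n-2)}(2),\qquad\int_S|\bar\partial_zg|^p=\frac{\pi^{n-1}}{2(n-2)!}\int_{\mathbb H}|h|^p.\tag{18}$$
In particular $\int_S\overline{b_0}=0$.

Polynomials in $Q/w$ belong to $\mathcal H$, and they produce all $h$ in the span of $\tau^{-1},\tau^{-2},\dots$. Put $\tau=2/(1-\omega)$ and $H(\omega)=(1-\omega)^{-4/p}h$. Then
$$\int_{\mathbb H}|h|^p=4\int_{|\omega|<1}|H|^p.$$
The span becomes the set of polynomial multiples of the bounded outer function $(1-\omega)^{1-4/p}$, which is dense in the Bergman space of the disc. This proves the first formula in (13).

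When $n=2$, subharmonicity gives $4\pi|h(2)|^6\le\int_{\mathbb H}|h|^6$, with equality for $h=\tau^{-2/3}$. This is the classical sharp point estimate; see [Vu]. So $E_2=\frac12(4\pi)^{-1/6}$ and $M_2^6=32/\pi^2$. ///

We will use (4) in the following dual form.

**Lemma 9.** *There is $k:U\to\mathbb C^{n-1}$, with $k\circ\delta_t=t^{1-p}k$ and $\int_S|k|^\beta=M(\lambda)^\beta$, such that*
$$\int_UF\,\overline{b_0}=\int_Uk\cdot\bar\partial_zF\tag{19}$$
*for every $F\in C^1(\overline U)$ that is holomorphic in $w$, vanishes at $0$, and satisfies $|F|+|\nabla F|=O(|w|^{-2})$ at infinity.*

**Proof.** The vector fields homogeneous of degree $-1$, with the norm of $L^p(S)$, form an $L^p$ space. Its dual consists of fields homogeneous of degree $1-p$. The Hahn-Banach theorem therefore gives $k$, of the stated norm, with $\int_Sg\overline{b_0}=\int_Sk\cdot\bar\partial_zg$ for $g\in\mathcal H$.

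Apply this to $g=\int_0^\infty F\circ\delta_t\,dt/t$, which converges locally in $C^1(\overline U\setminus\{0\})$. Since $\int_0^\infty1_{\delta_tS}\,dt/t=1$ on $U$, we obtain (19). ///

## 5. Kernel estimates for $\bar\partial$: proof of Theorem 7

We work in the coordinates (2), in a small polydisc $\mathcal O$ whose size does not depend on $\xi$. Then $x=(0,d)$, where $d$ is the distance from $x$ to the boundary. On $(\Omega\cup U)\cap\mathcal O$ we have
$$|z|\le CN,\qquad|\arg w|<2,\qquad|\varphi-Q|\le CN^3,\qquad|\partial_y\varphi|\le CN.\tag{20}$$
For $(z,w)\in\Omega\cap\frac12\mathcal O$, the point $(z,w+d)$ lies in $\Omega$, and its $\varrho$-distance from $x$ is comparable to $N$.

We use three classical results.

(a) The projection $\Pi$ preserves $C^\infty(\overline\Omega)$ [Ko].

(b) If $1<s<p$ and $1/q=1/s-1/p$, then
$$\|u-\Pi u\|_q\le C\|\bar\partial u\|_s.\tag{21}$$
Indeed, some solution of the $\bar\partial$ equation satisfies this bound [Kr], and $\Pi$ is bounded on $L^q$ [PS].

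(c) The Bergman kernel is $\Pi(x,\zeta)=A_1\Psi^{-n-1}+A_2\log\Psi$. Here $A_1,A_2$ are smooth up to the boundary, and $\Psi$ is an almost analytic extension of $\rho$ with $|\Psi|\ge c\varrho^2$ ([Fe], [BS]). Also $A_1(\xi,\xi)=2^{-n-1}c_\lambda$ [Hö].

From (c) we get
$$|\Pi(x,\zeta)|\le C\varrho(x,\zeta)^{-p}.\tag{22}$$
Let $\zeta'=(z',w')$ and $\zeta=(z,w)$ be in $\overline\Omega\cap\mathcal O$. Put $N^*=N(\zeta)+N(\zeta')$ and $\Psi_0=w'+\bar w-\sum\lambda_jz_j'\bar z_j$. Taylor's formula gives $2\Psi=\Psi_0+O((N^*)^3)$, and so
$$\Pi(\zeta',\zeta)=c_\lambda\Psi_0^{-n-1}+O\big((N^*)^{1-p}\big)\qquad\text{if }|\Psi_0|\ge\tfrac14(N^*)^2.\tag{23}$$

Set $\gamma=1/50$. Fix $s\in[p-1,p)$ so close to $p$ that the exponent in (21) satisfies $q\ge10p/\gamma$, and write
$$\mathcal E=\|f\|_s,\qquad\text{so that}\qquad\|v\|_q\le C\mathcal E.$$
Errors of size $\mathcal E$ will be harmless, because $s<p$. Fix $\chi\in C_0^\infty(\frac12\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $V(z,w)=v(z,w+d)$.

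The proof has five steps. We first express orthogonality at the point $x$. We then split $V$ into pieces without differentiating any cutoff. Each piece is moved to $U$ and corrected so that Lemma 9 applies. Finally we add the resulting kernels.

### *Step 1: orthogonality*

We claim that, for all small $\eta>0$,
$$\Big|\int_\Omega\chi V\overline{b_\eta}\Big|\le C\mathcal E.\tag{24}$$
For $0\le\tau\le d$ put $v_\tau=v(z,w+\tau)$, $b=b_{d+\eta-\tau}$ and $J(\tau)=\int_\Omega\chi v_\tau\bar b$. We must estimate $J(d)$.

By (22) and (23), the function $\Pi((0,d+\eta),\cdot)-\chi\overline{b_{d+\eta}}$ is $O(N^{1-p})$ near $\xi$ and bounded elsewhere. It is therefore bounded in $L^{q'}$. Since $\Pi v=0$, we get $|J(0)|\le C\mathcal E$.

Write $y=\operatorname{Im}w$. Because $\bar b$ is antiholomorphic,
$$J'(\tau)=\int_\Omega\chi\big(2\bar b\,\partial_{\bar w}v_\tau-i\partial_y(v_\tau\bar b)\big).$$
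By Hölder's inequality the first term is at most $C(d-\tau)^{-p/(2s)}\mathcal E$, which is integrable in $\tau$.

Integrate the second term by parts. The term containing $\partial_y\chi$ is $O(\mathcal E)$. The boundary term contains the factor $\partial_y\varphi$, so by (20) it is at most
$$C\int\big(|z|^2+|y|+d-\tau\big)^{(1-p)/2}\,|v(z,\varphi+\tau+iy)|\,dz\,dy.$$
After integration in $\tau$ this is a volume integral of $|v|$ against a function bounded in $L^{q'}$. This proves (24).

### *Step 2: a holomorphic partition of unity*

For $|\arg w|<2$ and $a\in\mathbb R$ define, with principal branches,
$$\ell(w)=\big(\log(e+1/w)\big)^{1/3},\qquad m_a(w)=c_0\,e^{-(\ell(w)-a)^4},\qquad c_0^{-1}=\int_{\mathbb R}e^{-x^4}dx.$$
By Cauchy's theorem, $\int_{\mathbb R}m_a\,da=1$. If $\ell-a=X+iY$, then $Y$ is bounded and
$$|m_a|=c_0\exp(-X^4+6X^2Y^2-Y^4).$$
In particular $m_a$ and $\int|m_a|\,da$ are uniformly bounded. What matters is that the loss in passing from $m_a$ to $|m_a|$ is quadratic in $Y$, as in IMS localization.

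Let $L=\log(1/|w|)$. For small $w$,
$$\operatorname{Re}\ell=L^{1/3}+O(L^{-5/3}),\qquad Y=O(L^{-2/3}).$$
Consider the thin shells
$$\Sigma_i=\{\sqrt i\le\log(1/N)<\sqrt{i+1}\},\qquad l_i=\sqrt{i+1}-\sqrt i.$$
On $\Sigma_i$ we have $L=2\sqrt i+O(1/L)$. With $X_0=(2\sqrt i)^{1/3}-a$, it follows that $|m_a|\le c_0\exp\big(-X_0^4+Ci^{-2/3}(1+|X_0|^3)\big)$ there. Thus
$$\int_{\mathbb R}\sup_{\Sigma_i}|m_a|\,da\le1+Ci^{-2/3}.\tag{25}$$

Let $a\ge a_0$, with $a_0$ large, and put $t=t_a=e^{-a^3/2}$. If $N\notin(t^{1+\gamma},t^{1-\gamma})$, then $|L^{1/3}-a|\ge c(L^{1/3}+a)$. Hence, in $\mathcal O$,
$$|m_a|\le Ce^{-c(L^{4/3}+a^4)}\le C(tN)^{p}\qquad\text{for }N\notin(t^{1+\gamma},t^{1-\gamma}).\tag{26}$$

Now let $H_A=\int_A^\infty m_a\,da$. These functions are holomorphic and uniformly bounded. They tend to $1$ as $w\to0$, and to $0$ pointwise as $A\to\infty$. The reproducing property on $U$ gives
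$$\int_\Omega\chi H_AV\overline{b_\eta}=\frac{V(0)H_A(\eta)}{(1+\eta)^{n+1}}+\int H_A\overline{b_\eta}\,\bigg[1_\Omega\chi V-\frac{1_UV(0)}{(1+w)^{n+1}}\bigg].$$
The product of the bracket with $|b_0|$ is integrable. Indeed, $V$ is Lipschitz, and the part of $\Omega\triangle U$ where $N<r$ has volume $O(r^{p+1})$. Also $|b_\eta|\le C|b_0|$. Letting first $\eta\to0$ and then $A\to\infty$, the right side tends to $V(0)=v(x)$.

For fixed $A$ we have $\int_{-\infty}^A|m_a|\,da\le C_AN^p$. So we may let $\eta\to0$ in the remaining part of (24), and the range $a<a_0$ contributes $O(\mathcal E)$. We conclude that
$$|v(x)|\le C\mathcal E+\int_{a_0}^\infty|I_a|\,da,\qquad I_a=\int_\Omega\chi m_aV\overline{b_0}.\tag{27}$$

### *Step 3: moving one piece to the model*

Fix $a\ge a_0$. Let $\chi_a$ be a smooth function of $|w|$ with values in $[0,1]$ and $|\nabla\chi_a|\le C/|w|$. Let it equal $1$ for $t^{1+\gamma}\le N\le t^{1-\gamma}$ and vanish unless $\frac12t^{1+\gamma}\le N\le2t^{1-\gamma}$. Put $F=\chi_am_aV$. By (26),
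$$\bar\partial_zF=\chi_am_a\bar\partial_zV,\qquad\|\partial_{\bar w}F\|_s\le C\mathcal E,\qquad I_a=\int_\Omega F\overline{b_0}+O(t\mathcal E).$$

Let $\epsilon=t^{2+3\gamma}$, and let $\phi$ be a standard mollifier on $\mathbb C^{n-1}$ of radius $t^{1+5\gamma}$. On $U^+=\{\operatorname{Re}w>Q-\epsilon/2\}$ define
$$F^\#(z,w)=\int F(z+z',w+\epsilon)\,\phi(z')\,dz',$$
with value $0$ where $\chi_a(w+\epsilon)=0$. This uses only points of $\Omega$. Indeed, where $\chi_a(w+\epsilon)\ne0$,
$$|\varphi(z+z',\operatorname{Im}w)-Q(z)|\le Ct^{2+4\gamma}+Ct^{3-3\gamma}<\epsilon/2 .$$

A change of variables gives
$$\int_UF^\#\overline{b_0}=\int_\Omega F\,\theta\,\overline{b_0(z,w-\epsilon)},$$
where $0\le\theta\le1$, and $\theta=1$ outside the layer $\operatorname{Re}w-\varphi\le2\epsilon$. On the support of $F$, this layer occupies at most a fraction $Ct^\gamma$ of each dyadic shell, and the shift changes $b_0$ by at most $Ct^\gamma|b_0|$.

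On that support, therefore, $\theta\,b_0(z,w-\epsilon)-b_0$ has $L^1$ norm at most $Ct^\gamma\log(1/t)$ and supremum at most $Ct^{-2p}$. By the choice of $q$, its $L^{q'}$ norm is at most $Ct^{\gamma/2}$. Hence
$$I_a=\int_UF^\#\overline{b_0}+O(t^{\gamma/2}\mathcal E).\tag{28}$$

### *Step 4: making the piece holomorphic in $w$*

Let $\psi$ be a fixed smooth function of $(\operatorname{Re}w-Q)/\epsilon$, equal to $1$ on $\overline U$ and supported in $U^+$. Then $g=\psi\,\partial_{\bar w}F^\#$ belongs to $C_0^\infty(\mathbb C^n)$. On its support $ct^{2+2\gamma}\le|w|\le Ct^{2-2\gamma}$ and $|\nabla_z\psi|\le Ct^{-1-4\gamma}$.

The variable $z'$ has real dimension $p-4$. Hölder's inequality in $z'$ gives, for every $z$,
$$\|g(z,\cdot)\|_{L^s(\mathbb C)}+t^{1+5\gamma}\|\nabla_zg(z,\cdot)\|_{L^s(\mathbb C)}\le Ct^{-(1+5\gamma)(p-4)/s}\mathcal E .$$
Let $H(w)=t^2w/(w+t^2)^2$, so that $|1/H|\le Ct^{-2\gamma}$ on the support of $g$. Define
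$$Z(z,w)=\frac{H(w)}\pi\int_{\mathbb C}\frac{g(z,w')}{H(w')(w-w')}\,dA(w').$$
Then $\partial_{\bar w}Z=g$ on $\overline U$, and $F^\#-Z$ satisfies the hypotheses of Lemma 9.

The Cauchy transform of a function supported in a disc of radius $r$ is bounded by $Cr^{1-2/s}$ times its $L^s$ norm. Since $2-p/s\ge4/5$, we obtain
$$|Z|+t|\nabla_zZ|\le Ct^{2-p/s-14\gamma}|H|\,\mathcal E\le Ct^{1/2}|H|\,\mathcal E.\tag{29}$$
By homogeneity, $\int_U|Hb_0|\le C$ and $\int_U|H||k|\le Ct$. Thus (19), (28) and (29) yield
$$|I_a|\le\int_U|k||\bar\partial_zF^\#|+Ct^{\gamma/2}\mathcal E\le\int_\Omega k^a|m_a||\bar\partial_zV|+Ct^{\gamma/2}\mathcal E.\tag{30}$$
Here $k$ is extended by zero, and
$$k^a(z,w)=\chi_a(w)\int|k(z-z',w-\epsilon)|\,\phi(z')\,dz'.$$

### *Step 5: adding the pieces*

Write $M=M(\lambda(\xi))$. On the support of $\chi_a$, the shift by $\epsilon$ changes $\log N$ by at most $Ct^\gamma$. If $\Sigma_i$ meets that support, then $t^\gamma\le Ce^{-\gamma\sqrt i/2}$. By Minkowski's inequality and the homogeneity of $k$,
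$$\int_{\Sigma_i}(k^a)^\beta\le M^\beta\big(l_i+Ce^{-\gamma\sqrt i/2}\big)\qquad\text{for all }a\ge a_0 .$$

Since $w=\zeta_n-q(z)$, we have $|\bar\partial_zV(z,w)|\le(1+CN)f(z,w+d)$. Set
$$K=(1+CN)\int_{a_0}^\infty|m_a|k^a\,da.$$
By (27) and (30),
$$|v(x)|\le\int K(z,w)f(z,w+d)+C\mathcal E.$$
By (25), $\int_{\Sigma_i}K^\beta\le M^\beta l_i(1+Ci^{-2/3})$. The series $\sum l_ii^{-2/3}$ converges, so
$$\int_{r_1\le N<r_2}K^\beta\le M^\beta\log(r_2/r_1)+C.$$

Finally, $\mathcal E=\int Ef$ for some $E\geq0$ with $\|E\|_{s'}\le1$. Since $s'>\beta$, the $L^\beta$ norms of $E$ on the dyadic annuli about $x$ have bounded sum. The norms of $K(z,w-d)$ on these annuli are bounded. Hence $k_x=K(z,w-d)+CE$ satisfies (12) with $\kappa=M^\beta$. ///

## 6. Kernel estimates on convex domains: proof of Theorem 8

In this section $\Omega\subset\mathbb R^n$ is convex, and functions in $H_0^2(\Omega)$ are extended by zero. We use the Hessian bound of Mayboroda and Maz'ya [MM, Theorem 1.1] in local form.

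Let $y\in\Omega$ and $r\le\operatorname{diam}\Omega$. Suppose that $W$ is biharmonic in $\Omega\cap B(y,r)$, and that $\psi W\in H_0^2(\Omega)$ for all $\psi\in C_0^\infty(B(y,r))$. Then
$$r^i|\nabla^iW(y)|\le Cr^{-n/2}\|W\|_{L^2(B(y,r))},\qquad i=0,1,2.\tag{31}$$
This follows from their statement and interior estimates, by cutting off $W$ and approximating the resulting datum in $H^{-2}$.

At scales where the boundary is nearly flat, we show that the kernel is close to a multiple of $\Phi$, and that convexity damps this multiple. Such damping is visible in the asymptotic formulas of Kozlov and Maz'ya [KM]. At the other scales we use a Liouville theorem.

### *Step 1: the kernel and its size*

Let $\mathcal G:H^{-2}\to H_0^2$ be the inverse of $\Delta^2$. The orthogonal complement of the harmonic functions is $\Delta H_0^2$, so $u-Ru=\Delta\mathcal G\Delta u$.

Take $\psi\in C_0^\infty(\Omega)$ equal to $1$ near $x$, and let $\Gamma_x=\Gamma(\cdot-x)$. Then $\Delta\mathcal Gf(x)=\int K_xf$ for bounded $f$, where
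$$K=K_x=\psi\Gamma_x-\mathcal G\big(\Delta^2(\psi\Gamma_x)-\Delta^2\Gamma_x\big).$$

The integrals in Theorem 8 are scale invariant. We may therefore assume that $x=e_n$ and that its nearest boundary point is $0$, so that $\Omega\subset\mathbb R^n_+$.

Let $r\ge1/8$, and let $f$ be supported in $\{r<|z-x|<2r\}$. Poincaré's inequality in $z_n$ and the energy estimate give $\|\mathcal Gf\|_{L^2(B(x,2r))}\le Cr^4\|f\|_2$. By (31), $|\int Kf|\le Cr^{2-n/2}\|f\|_2$. Duality and a second use of (31) give
$$|\nabla^iK(z)|\le C|z-x|^{2-n-i}\qquad(|z-x|\ge1/4,\ i\le2).\tag{32}$$
The function $K-\Gamma_x$ is biharmonic in $B(x,1)$. By (32) it is bounded in $B(x,1/2)$, together with its derivatives. Hence
$$\int_{r_1\le|z-x|<r_2}|K|^\beta=\kappa_0\log(r_2/r_1)+O(1)\qquad(r_2\le1).\tag{33}$$

Let $A_j=\{2^j\le|z|<2^{j+1}\}$. For the upper bound it remains to show that
$$\sum_{j\ge4}\Big(\int_{A_j}|K|^\beta-\kappa_1\log2\Big)_+\le C.\tag{34}$$

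### *Step 2: comparison with the half-space*

Put $\Omega_j=2^{-j}\Omega$ and $K_j=2^{j(n-2)}K(2^j\cdot)$. Let $h_j\in[0,2]$ be the least $h$ with $\{y_n>h\}\cap B(0,2)\subset\Omega_j$. By convexity, $h_j$ is nondecreasing in $j$.

Boggio's Green function for $\Delta^2$ in $\mathbb R^n_+$ (see [GGS]) is
$$G(y,z)=\frac{|y-z|^{4-n}}{4\omega_{n-1}}\int_1^{|y-z^*|/|y-z|}(\tau^2-1)\tau^{1-n}d\tau,$$
where $z^*$ is the reflection of $z$. For $l\le3$ it satisfies
$$\big|\nabla_y^l\big(G-\tfrac12y_n^2\Phi(z)\big)\big|\le C|y|^{3-l}|z|^{1-n}\ \ (2|y|\le|z|),\qquad|\nabla_y^lG|\le C|z|^2|y|^{2-n-l}\ \ (|y|\ge2|z|).$$
It also satisfies $|\nabla_y^3G|\le C|y-z|^{1-n}$.

The half-space kernel $K^0=\Delta_yG(e_n,\cdot)$ is therefore $\Phi+O(|z|^{1-n})$ for $|z|\ge2$. The function $W=K-K^0$ is biharmonic in $\Omega$ and has zero Dirichlet data on $\partial\mathbb R^n_+$. It satisfies $|\nabla^iW|\le C(1+|y|)^{2-n-i}$ for $i\le2$. Hence $W(z)=\int\Delta W\,\Delta_yG(y,z)\,dy$.

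Take a radial partition of unity $\sum_{i\ge0}\chi_i=1$, with $\chi_0$ supported in $|y|\le2$ and $\chi_i=\chi(2^{-i}\cdot)$ for $i\ge1$. Here $\chi>0$ exactly on $\frac12<|y|<2$. If $\psi$ and $\nabla\psi$ vanish on $\{y_n=0\}$, then
$$\Big|\int\Delta W\,\Delta(\chi_i\psi)\Big|\le Ch_i4^{-i}\|(\chi_i\psi)(2^i\cdot)\|_{W^{3,1}(\mathbb R^n_+)}.\tag{35}$$
To see this, rescale, and call the test function $\psi_i$. Multiply it by a cutoff in $y_n$ that equals $1$ for $y_n\le2h_i$ and $0$ for $y_n\ge3h_i$. The integral does not change, since $W$ is biharmonic in $\Omega$. By Poincaré's inequality in $y_n$, the Hessian of the product has $L^1$ norm at most $C\int_{y_n<3h_i}|\nabla^2\psi_i|\le Ch_i\|\psi_i\|_{W^{3,1}}$. The case $h_i=0$ follows by a limit.

Define
$$a_j=1+\sum_{i\le j}\int\Delta W\,\Delta(\tfrac12\chi_iy_n^2),\qquad\epsilon_j=2^{-j}+\sum_{i\ge0}2^{-|i-j|}h_i .$$
By (35), $|a_j-a_{j-1}|\le Ch_j$, with $a_{-1}=1$. Now apply (35) to $G-\frac12y_n^2\Phi(z)$ for $i\le j$, and to $G$ for $i>j$. For $j\ge4$ this gives
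$$|K_j-a_j\Phi|\le C\epsilon_j\qquad\text{on }\mathbb R^n_+\cap\{\tfrac14<|y|<4\}.\tag{36}$$
In particular $|a_j|\le C$, and
$$\int_{A_j}|K|^\beta\le(|a_j|+C\epsilon_j)^\beta\kappa_1\log2.\tag{37}$$

### *Step 3: flat scales*

Let $h_*>0$ be small, let $j_0=\lceil\log_2(1/h_*)\rceil$, and let $J$ be the first index with $h_J>h_*$. Consider $j_0\le j\le J-j_0$, so that $\epsilon_j\le Ch_*$. Put $h=h_{j+3}\le h_*$.

In $B(0,4)$, the set $\Omega_j$ is the region above the graph of a convex function $\varphi\ge0$, and $\varphi\le8h$ for $|y'|<8$. Let $\tilde\varphi\ge\varphi$ be a mollification of $\varphi$. By convexity, on $|y'|<3$ we have $\tilde\varphi+|\nabla\tilde\varphi|\le Ch$ and $\int|\nabla^2\tilde\varphi|\le Ch$.

Put $\psi=\frac12\chi y_n^2$ and $\tilde\psi=\frac12\chi(y_n-\tilde\varphi)_+^2\in H_0^2(\Omega_j)$. Since $K^0$ and $\Phi$ are biharmonic in $\mathbb R^n_+$ away from their poles,
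$$a_j-a_{j-1}=\int_{\Omega_j}\Delta K_j\Delta\psi=\int_{\Omega_j}\Delta(K_j-a_j\Phi)\,\Delta(\psi-\tilde\psi)-a_j\int_{0<y_n<\varphi}\Delta\Phi\,\Delta\psi .$$
The last integral equals $c_j+O(h^2)$, where
$$c_j=\frac4{\omega_{n-1}}\int\chi(y',0)|y'|^{-n}\varphi(y')\,dy'\ge c\sup_{|y'|\le1/2}\varphi\ge c_*h_{j-2}.$$
Here we used that $\varphi$ is subharmonic, and $c_*>0$ depends only on $n$.

In the first integral, the part where $\varphi<y_n<\tilde\varphi$ tends to $0$ with the mollification. Above that part,
$$|\Delta(\psi-\tilde\psi)|\le C(h+y_n|\nabla^2\tilde\varphi|).$$
The factor $\Delta(K_j-a_j\Phi)$ is bounded, by (32). For $y_n>h_*^{1/3}$ it is $O(h_*^{1/3})$, by (36) and interior estimates. So the first integral is $O(h_*^{1/3}h)$, and
$$(1+c_*h_{j-2})|a_j|\le|a_{j-1}|+Ch_*^{1/3}h_{j+3}.\tag{38}$$

Let $S_j=\sum_{i\le j}h_i$. Suppose $j_0\le i<j$ and $|a_l|\ge\frac12$ for $i<l\le j$. Summing (38) and using the monotonicity of $h_l$, we get for small $h_*$
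$$|a_j|\le|a_i|-\tfrac14c_*(S_j-S_i)+Ch_{j+3}.$$
Take $i$ as small as possible. Then either $|a_i|<\frac12$, or $i=j_0$ and $|a_i|\le1+CS_{j_0}$. Hence
$$|a_j|\le\max\big(\tfrac34,\ 1-\tfrac14c_*S_j+Cj_0h_{j+3}\big).$$

Since $j_0h_*\to0$ with $h_*$, we can fix $h_*$ so that $|a_j|+C\epsilon_j\le1$ whenever $S_j\ge1$. By (37), these indices contribute nothing to (34). Those with $S_j<1$ contribute at most $C\sum_{S_j<1}(h_{j+3}+\epsilon_j)\le C$. The remaining indices below $J$ are at most $2j_0$ in number, and (32) controls them.

### *Step 4: scales that are not flat*

We claim that $\int_{A_j}|K|^\beta>\kappa_1\log2$ for only boundedly many $j\ge J$. Together with (32), this completes the proof of (34).

Suppose that the number of such indices is unbounded along a sequence of points $x$. The density $|\Omega\cap B(0,r)|/|B(0,r)|$ is monotone in $r$, and it is bounded below for $r\le\operatorname{diam}\Omega$. By the pigeonhole principle we can select such indices $j\to\infty$ so that its variation on $[2^{j-l},2^{j+l}]$ tends to $0$ for every $l$.

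Along a subsequence, $\Omega_j$ converges to a convex set of constant positive density about $0$, that is, to a cone $\mathcal C$. Since $h_j>h_*$, we have $\mathcal C\subsetneq\mathbb R^n_+$. By (32), $K_j$ converges to a nonzero function $V\in C^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$. It vanishes outside $\mathcal C$, is biharmonic in $\mathcal C$, and satisfies $|\nabla^iV|\le C|z|^{2-n-i}$ for $i\le2$.

Let $\Theta=\mathcal C\cap S^{n-1}$ and $\mathcal L=-\Delta_{S^{n-1}}$. The function $e^{(n-2)t}V(e^t\cdot)$ is bounded on $\mathbb R$ with values in $H_0^2(\Theta)$. Its Fourier transform in $t$ is annihilated by
$$P(\tau)=\big(\mathcal L+\tau^2+i(n-2)\tau\big)\big(\mathcal L+\tau^2-2n+i(n+2)\tau\big):H_0^2(\Theta)\to H^{-2}(\Theta).$$
This operator is Fredholm of index $0$. We check that it is injective for real $\tau$, using the two hemisphere inequalities on which [MM] also rests.

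Let $0\ne\phi\in H_0^2(\Theta)$. If $\tau\ne0$, then
$$\operatorname{Im}\langle P(\tau)\phi,\phi\rangle=2n\tau\langle(\mathcal L+\tau^2-n+2)\phi,\phi\rangle\ne0,$$
because the first Dirichlet eigenvalue of the hemisphere is $n-1$.

The operator $P(0)=\mathcal L(\mathcal L-2n)$ is nonnegative on even functions, and its null space consists of polynomials. The function $\phi(\theta)+\phi(-\theta)$ is even, nonzero, and vanishes on an open set. Hence $\langle P(0)\phi,\phi\rangle>0$.

Thus $P(\tau)$ has an inverse that is smooth in $\tau\in\mathbb R$. It follows that $V=0$, a contradiction.

### *Step 5: lower bounds*

We return to the original scale. For $i=0$, keep $x$ fixed and use (33).

For $i=1$, take a ball contained in $\Omega$ that touches $\partial\Omega$. Let $x$ lie on the radius to a contact point, at distance $r$ from that point. Then $h_j\le C2^jr$, and so
$$|a_j-1|+\epsilon_j\le2^{-j}+C(2^jr)^{1/2}\qquad\text{for }2^jr\le1.$$
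These errors have bounded sum. By (36), $\int_{|z-x|>r}|K_x|^\beta\ge\kappa_1\log(1/r)-C$. ///

## 7. Conclusion: proofs of Theorems 1, 2, 4

**Proof of Theorem 2.** Since $\Pi1=1$,
$$(\Pi u-u)(x)=\int_\Omega\Pi(x,\zeta)\big(u(\zeta)-u(x)\big)\,d\zeta.\tag{39}$$
By (22), this defines a bounded operator from $C^1(\overline\Omega)$ to $C(\overline\Omega)$. We may therefore assume that $u$ is smooth.

Because $p>2n$, interior estimates and (21) bound $u-\Pi u$ by $C\|\bar\partial u\|_p$ on compact subsets of $\Omega$. Near the boundary, Theorems 5 and 7 give (9).

For sharpness, use the coordinates (2) at the given point $\xi$. Fix $g\in\mathcal H$ and $0<\epsilon<1$, and let $g_\epsilon(z,w)=g((1-\epsilon)z,w)$. Near $\xi$ we have $\operatorname{Re}w+C_\epsilon|w|^2\ge(1-\epsilon)Q$ on $\overline\Omega$. So, with $\tilde w=w/(1+C_\epsilon w)$, the point $((1-\epsilon)z,\tilde w)$ lies in $\overline U$ when $(z,w)\in\overline\Omega$ is close to $\xi$.

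Take a cutoff $\chi$ supported in that neighborhood and equal to $1$ near $\xi$, and set
$$u_r=\chi\,g_\epsilon(z,\tilde w)\bigg(\frac{\tilde w}{\tilde w+r^2}\bigg)^2\in C^1(\overline\Omega).$$
Constants may now depend on $g$ and $\epsilon$, but not on $r$. We have
$$|u_r|+|\partial_{\bar w}u_r|\le C,\qquad|\nabla_zu_r|\le\frac C{N+r},\qquad|\partial_wu_r|\le\frac C{(N+r)^2}.$$

Let $t\to0$ and $r/t\to0$. Then $\delta_t^{-1}\Omega\to U$, and $u_r\circ\delta_t\to g_\epsilon$ on $S$, boundedly and together with its $z$-gradient. Summing over the shells $\{t<N<et\}$ gives
$$\|\bar\partial u_r\|_p^p=\Big(\int_S|\bar\partial_zg_\epsilon|^p+o(1)\Big)\log\frac1r .$$

Now let $x\in B(\xi,r)$ and let $C_1$ be large. Where $N\le C_1r$ we have $|u_r(\zeta)-u_r(x)|\le C\varrho(x,\zeta)/r$. By (22), this region contributes $O(1)$ to (39), as does the region away from $\xi$.

In the remaining region, (23) gives
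$$\Pi(x,\zeta)=\overline{b_0}+O(rN^{-p-1}+N^{1-p}),$$
and the error has bounded integral. Summing over shells again, and recalling that $\int_S\overline{b_0}=0$, we find
$$(\Pi u_r-u_r)(x)=\Big(\int_Sg_\epsilon\overline{b_0}+o(1)\Big)\log\frac1r\qquad\text{uniformly on }B(\xi,r).$$

Let $m=|\int_Sg_\epsilon\overline{b_0}|/\|\bar\partial_zg_\epsilon\|_{L^p(S)}$. With exponential constant $\alpha$, the integral in (9) is at least $c\,r^{\sigma-\alpha m^\beta+o(1)}$. We can choose $g$ and $\epsilon$ so that $m$ is as close to $M(\lambda(\xi))$ as we wish. The integrals are therefore unbounded if $\alpha>\sigma/M(\lambda(\xi))^\beta$. ///

**Proof of Theorem 1.** Lebesgue measure satisfies the hypotheses of Theorem 2 with $\sigma=2n+2$. This gives sharpness, and it gives (5) for smooth $u$.

In general, $v=u-\Pi u$ belongs to $L^p$ by (21). By local translation and mollification there are $u_j\in C^\infty(\overline\Omega)$ with $u_j\to v$ and $\bar\partial u_j\to\bar\partial u$ in $L^p$. Then $u_j-\Pi u_j\to v$ in $L^2$, and Fatou's lemma gives (5).

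If $n=2$, then (13) and (14) give $M(\lambda)^{6/5}=2(\pi\lambda_1)^{-2/5}$. This yields the stated value of $\alpha_\Omega$, and in particular (1). ///

**Proof of Theorem 4.** Theorems 5 and 8, with $\sigma=n$, give (11) when $\Delta u$ is bounded. The general case follows by Fatou's lemma, since $\Delta\mathcal G:L^{n/2}\to L^2$ is continuous.

For sharpness, take a ball $B(x,r)$ as in the last part of Theorem 8. Put
$$f=|K_x|^{\beta-1}\operatorname{sgn}(K_x)\,1_{\{|z-x|>r\}},\qquad I=\int_{|z-x|>r}|K_x|^\beta,$$
and let $u$ be the Newtonian potential of $f$. Then $\|\Delta u\|_p=I^{1/p}$. The function $u-Ru$ is harmonic in $B(x,r)$ and equals $I$ at the center.

By Jensen's inequality, the integral in (11) with constant $\alpha$ is at least $|B(x,r)|e^{\alpha I}\ge c\,r^{n-\alpha\kappa_i}$. For one of $i=0,1$ this is unbounded as $r\to0$, as soon as $\alpha>\alpha_n$. ///
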